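\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sm}{softmax}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{An Elementary Proof of the Topological\\
Figiel--Lindenstrauss--Milman Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the topological
Figiel--Lindenstrauss--Milman inequality $\ind X\leq4\log v\log f$ of
Frick, Hosseini, Myzelev, Narnapatti, and Vasileuski, with the same
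hypotheses and the same constant. Their proof uses Morse theory. We
instead write down the required map to a sphere: iterate a softmax map
between vertices and facets, and then apply a random linear map.
\end{abstract}

\section{Introduction}

How large can the $\Z/2$-index of a complex be if it has few vertices
and few facets? For boundaries of polytopes, the answer is the
inequality of Figiel, Lindenstrauss, and Milman~(FLM) \cite{FLM}: the
dimension of a centrally symmetric polytope with $v$ vertices and $f$
facets is $O(\log v\log f)$. Frick, Hosseini, and
Vasileuski~\cite[Question~37]{FHV} asked for an analogue without
convexity. Frick, Hosseini, Myzelev, Narnapatti, and
Vasileuski~\cite{FHMNV} proved one, and deduced that triangulating
$\mathbb{RP}^d$ takes $\exp(\Omega(\sqrt d))$ vertices. We give a
simpler proof of their theorem.

\paragraph{Notation.}
Logarithms are natural. Every involution is written $\tau$, and on the
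sphere $S^k$ it is $x\mapsto-x$. A continuous map commuting with $\tau$
is called \emph{equivariant}. The \emph{index} $\ind X$ is the least $k$
for which an equivariant map $X\to S^k$ exists, and
$\ind\varnothing=-1$. We call a CW complex \emph{strongly regular} when
every characteristic map is an embedding and any two closed cells that
meet do so in a closed cell. A \emph{facet} is a maximal closed cell.

\begin{theorem}[{Topological FLM inequality \cite[Theorem~2]{FHMNV}}]
\label{thm:main}
Suppose that a nonempty finite strongly regular CW complex $X$ has $v$
vertices and $f$ facets, and carries a fixed-point-free involution
permuting the cells. Then
\[
 \ind X\leq4\log v\,\log f.
\]
\end{theorem}

\paragraph{Idea of proof of Theorem~\ref{thm:main}.}
The proof rests on one general fact, Lemma~\ref{lem:trace}. Suppose
that a compact free set $W\subseteq\R^n$ is mapped into itself by a
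smooth equivariant map $T$, and that the singular values of the
derivative of $T$ sum to at most $D$. Then $\ind W\leq D$. The reason is
that iterating $T$ makes $W$ so thin that a random subspace of
codimension greater than $D$ misses it.

To find such a map, regard a point of $X$ as a probability distribution
on the vertices. Softmax turns it into a distribution on the facets,
favoring those that contain much of its mass. A second softmax leads
back to the vertices. In square-root coordinates, the derivatives of
these two steps have Frobenius norms at most about $2\log f$ and
$2\log v$. The product of these two numbers is our $D$.

\subsection{Historical context}

\paragraph{Earlier proofs.}
The inequality for polytopes was first derived from Milman's form of
Dvoretzky's theorem~\cite{FLM}; Milo~\cite{Milo} found an elementary
argument. Both proofs use convexity. For sign complexes of total
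matrices, the index is also controlled by list
replicability~\cite{BHHLT}. A bound on that parameter with one extra
logarithmic factor is due to Zhang, and has a short proof by Blondal,
Hatami, Hatami, Lalov, and Tretiak; see \cite[Section~1.4]{Zhang}.
Zhang~\cite{Zhang} removed the extra factor, with a much larger
constant, by building on the critical-point method of the first version
of~\cite{FHMNV}.

The closest work is the entropy--Morse proof in
\cite[Section~2]{FHMNV}. We take from it the signed incidence matrix
(which originates in~\cite{FHV}), the entropy function (our
$\max_q\Phi(p,q)$ is its $F_0(p)$), the Frobenius estimate used in
\eqref{eq:frobenius}, and the treatment of CW complexes. That proof goes
on to add a logarithmic barrier, shift the complex into the open
simplex, and estimate a Hessian. It then chooses a regular level,
perturbs to a Morse function on a quotient manifold, applies the
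cell-attachment theorem, lifts a homotopy equivalence, and extends a map
to the sphere cell by cell. We replace all these steps by one first
derivative and Lemma~\ref{lem:trace}, whose proof is a count of boxes
and a union bound. For simplicial complexes, no algebraic or
differential topology remains. The Morse argument does give more
information about homotopy types. This is used for the Postnikov
factorization theorem of~\cite{FHMNV}, which we do not reprove.

\paragraph{Attractors and alternating maximization.}
Lemma~\ref{lem:trace} combines two classical ideas from dynamical
systems. Bounding the dimension of an attractor by covering the images
of small balls is the method of Douady and Oesterl\'e~\cite{DO}; see
Chepyzhov and Ilyin~\cite{CI} for a box-counting version close to ours.
Generic linear maps on sets of small dimension were studied by
Ma\~n\'e~\cite{Mane} and by Sauer, Yorke, and Casdagli~\cite{SYC}. Our
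self-map is an alternating maximization of the kind used by
Arimoto~\cite{Arimoto} and Blahut~\cite{Blahut}. A two-sided Gibbs
construction also appears in~\cite[Section~1.3]{Zhang}, where it gives
an encoding of small metric entropy at a fixed scale. None of these
results is assumed below.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} proves the general index bound,
Section~\ref{sec:matrix} applies it to the softmax map of a matrix, and
Section~\ref{sec:complexes} deduces Theorem~\ref{thm:main}.

\section{The topological FLM inequality}

\subsection{A preliminary lemma}\label{sec:prelim}

Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_F$ for the
Frobenius norm. For an $n\times n$ matrix $M$ with singular values
$a_1\geq\dots\geq a_n$, put
\[
 \|M\|_*=a_1+\dots+a_n,
 \qquad
 \omega_j(M)=a_1\cdots a_j\quad(0\leq j\leq n).
\]
The number $\omega_j(M)$ is the largest factor by which $M$ multiplies
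$j$-dimensional volume, so it is submultiplicative in $M$. We also have
\begin{equation}\label{eq:linear}
 \omega_j(M)\leq e^{\|M\|_*-j}
 \qquad\text{and}\qquad
 \|M_1M_2\|_*\leq\|M_1\|_F\|M_2\|_F
\end{equation}
whenever $M_1M_2$ is square. The first inequality follows from
$a\leq e^{a-1}$. The second is Cauchy--Schwarz, since
$\|M_1M_2\|_*=\tr(UM_1M_2)$ for some orthogonal $U$.

\begin{lemma}[Trace-norm bound for the index]\label{lem:trace}
Let $\tau$ be an orthogonal involution of $\R^n$, and let
$W\subseteq\R^n$ be a nonempty compact invariant set containing no fixed
point of $\tau$. Let $T\colon\R^n\to\R^n$ be an equivariant $C^1$ map
with $T(W)\subseteq W$. If $\|T'(x)\|_*\leq D$ for all $x\in W$, then
$\ind W\leq D$.
\end{lemma}

\begin{proof}
Let $k=\lfloor D\rfloor+1$. Since $k>D$, we can fix an integer $N\geq1$
with $(5\sqrt n)^ne^{ND}\leq\frac12e^{Nk}$. Put $\varepsilon=e^{-N}$,
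and let $G=T^N$ be the $N$th iterate of $T$. As $G$ is $C^1$ and $W$ is
compact, there is $r_0>0$ such that
\begin{equation}\label{eq:taylor}
 |G(y)-G(x)-G'(x)(y-x)|\leq\varepsilon|y-x|
 \qquad(x,y\in W,\ |y-x|\leq r_0).
\end{equation}

\paragraph{Counting boxes.}
Let $E\subseteq W$ have diameter at most $r\leq r_0$, and pick $x\in E$.
Let $a_1\geq\dots\geq a_n$ be the singular values of $G'(x)$, let $j$ be
the number of them exceeding $\varepsilon$, and put
$b_i=\max\{1,a_i/\varepsilon\}$. The matrix $G'(x)$ is a product of $N$
derivatives of $T$ at points of $W$. Submultiplicativity and
\eqref{eq:linear} therefore give
\[
 b_1\cdots b_n=e^{Nj}\,\omega_j(G'(x))\leq e^{Nj}e^{N(D-j)}=e^{ND}.
\]
By \eqref{eq:taylor}, $G(E)$ lies within distance $\varepsilon r$ of an
ellipsoid with semiaxes $a_ir$, and hence in a box with sides
$2(a_i+\varepsilon)r\leq4b_i\varepsilon r$. Cut the $i$th side into at
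most $5\sqrt n\,b_i$ intervals of length at most
$\varepsilon r/\sqrt n$. By the choice of $N$, this splits $G(E)$ into
at most $\frac12\varepsilon^{-k}$ sets of diameter at most
$\varepsilon r$.

These sets again lie in $W$, so the step can be repeated. Split $W$ into
finitely many sets of diameter at most $r_0$, say $C$ of them. Then, for
every $\ell\geq0$,
\begin{equation}\label{eq:cover}
 G^\ell(W)\text{ is a union of at most }
 C\,2^{-\ell}\varepsilon^{-k\ell}
 \text{ sets of diameter at most }\varepsilon^\ell r_0.
\end{equation}

\paragraph{A random linear map.}
Let $L$ be a $k\times n$ matrix with independent entries uniform in
$[-1,1]$, and put $h(x)=L(x-\tau x)$. Let
$c=\min_{x\in W}\|x-\tau x\|_\infty>0$. For fixed $x\in W$, the $k$
coordinates of $h(x)$ are independent. Each has density at most
$1/(2c)$, because one of its independent summands is uniform on an
interval of length at least $2c$. Each is also a $2\sqrt n$-Lipschitz
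function of $x$. So if $h$ has a zero within distance $r$ of $x$, then
$\|h(x)\|_\infty\leq2\sqrt n\,r$, an event of probability at most
$(2\sqrt n\,r/c)^k$. By \eqref{eq:cover} and the union bound,
\[
 \Pr\bigl[h\text{ has a zero on }G^\ell(W)\bigr]
 \leq C\,2^{-\ell}\,(2\sqrt n\,r_0/c)^k.
\]
This is less than $1$ for large $\ell$. For some $\ell$ and $L$, the map
$g=h\circ G^\ell\colon W\to\R^k$ therefore has no zero. Since
$g(\tau x)=-g(x)$, the map $g/|g|\colon W\to S^{k-1}$ is equivariant,
and $\ind W\leq k-1\leq D$.
\end{proof}

\begin{remark}[Sharpness]
Equality holds when $W=S^d\subseteq\R^{d+1}$ and $T(x)=x/|x|$ near $W$.
In this case $T'(x)$ is an orthogonal projection of rank $d$ for
$x\in W$, and $\ind W=d$ by the Borsuk--Ulam theorem.
\end{remark}

\subsection{The matrix bound}\label{sec:matrix}

For a nonempty finite set $I$, let $\Delta(I)\subseteq\R^I$ be the
simplex of probability vectors. Write $H(q)=-\sum_iq_i\log q_i$ for
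entropy, with $0\log0=0$, and put $\sm(z)_i=e^{z_i}/\sum_je^{z_j}$ for
$z\in\R^I$. For $q\in\Delta(I)$, Jensen's inequality gives the Gibbs
variational principle
\begin{equation}\label{eq:gibbs}
 \langle z,q\rangle+H(q)
 =\sum_{i:\,q_i>0}q_i\log\frac{e^{z_i}}{q_i}
 \leq\log\sum_ie^{z_i},
 \qquad\text{with equality for }q=\sm(z).
\end{equation}
In particular, $0\leq H(q)\leq\log|I|$. Squares, square roots, and
exponentials of vectors are taken coordinatewise. An involution of $I$
acts on $\R^I$ by its permutation matrix.

The next statement is the matrix bound of \cite[Section~2.2]{FHMNV},
written for probability vectors.

\begin{theorem}[Matrix bound]\label{thm:matrix}
Let $V$ and $F$ be nonempty finite sets with involutions, and let
$B\in[-1,1]^{F\times V}$ satisfy $\tau B=B\tau=-B$. For $\rho>0$, the
set
\[
 R=\Bigl\{p\in\Delta(V):\max_{\sigma\in F}(Bp)_\sigma\geq\rho\Bigr\}
\]
satisfies $\ind R\leq4\rho^{-2}\log|V|\log|F|$.
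\end{theorem}

\begin{proof}
Assume $R\neq\varnothing$. Fix any $s>2\rho^{-1}\log|F|$ and
$t>2\rho^{-1}\log|V|$. It suffices to show that $\ind R\leq st$. Define
$Q\colon\R^V\to\R^F$, $P\colon\R^F\to\R^V$, and $T\colon\R^V\to\R^V$ by
\[
 Q(x)=\sqrt{\sm(sBx^2)},\qquad
 P(y)=\sqrt{\sm(tB^{\mathsf T}y^2)},\qquad
 T=P\circ Q.
\]
These maps are smooth and equivariant, and their values are positive
unit vectors.

\paragraph{The invariant set.}
For $p\in\Delta(V)$ and $q\in\Delta(F)$, put
\[
 \Phi(p,q)=q^{\mathsf T}Bp+\frac{H(p)}t+\frac{H(q)}s,
 \qquad
 W=\Bigl\{\sqrt p:\ p\in\Delta(V),\ \max_q\Phi(p,q)\geq\rho\Bigr\}.
\]
The set $W$ is compact, and it is invariant because
$\Phi(\tau p,\tau q)=\Phi(p,q)$. Taking $q$ to be a point mass shows
that the equivariant map $p\mapsto\sqrt p$ sends $R$ into $W$. If
$\tau p=p$, then $Bp=0$, so
$\Phi(p,q)\leq t^{-1}\log|V|+s^{-1}\log|F|<\rho$ for all $q$. Thus $W$
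contains no fixed point of $\tau$. Finally, let $x\in W$ and $y=Q(x)$.
By \eqref{eq:gibbs}, $y^2$ maximizes $\Phi(x^2,\cdot)$ and $P(y)^2$
maximizes $\Phi(\cdot,y^2)$. Hence
\[
 \Phi\bigl(T(x)^2,y^2\bigr)\geq\Phi(x^2,y^2)\geq\rho,
\]
and so $T(W)\subseteq W$.

\paragraph{The derivative estimate.}
Again let $x\in W$ and $y=Q(x)$. Then $y=w/|w|$ with
$w=\exp(\frac s2Bx^2)$, and the chain rule gives
\[
 Q'(x)=s\,(I-yy^{\mathsf T})\diag(y)\,B\,\diag(x).
\]
Since $I-yy^{\mathsf T}$ is an orthogonal projection and $|x|=|y|=1$,
\begin{equation}\label{eq:frobenius}
 \|Q'(x)\|_F^2
 \leq s^2\sum_{\sigma\in F}\sum_{u\in V}y_\sigma^2B_{\sigma u}^2x_u^2
 \leq s^2.
\end{equation}
In the same way, $\|P'(y)\|_F\leq t$. By \eqref{eq:linear},
$\|T'(x)\|_*=\|P'(y)Q'(x)\|_*\leq st$. Lemma~\ref{lem:trace} now gives
$\ind R\leq\ind W\leq st$.
\end{proof}

\subsection{Proof of the topological FLM inequality}\label{sec:complexes}

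This last step follows \cite[Section~2.3]{FHMNV}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ and $F$ be the sets of vertices and facets of $X$, and define
\[
 B_{\sigma u}=\mathbf 1[u\in\sigma]-\mathbf 1[\tau u\in\sigma]
 \qquad(\sigma\in F,\ u\in V).
\]
Then $\tau B=B\tau=-B$. No closed cell $\sigma$ meets $\tau\sigma$:
otherwise $\sigma\cap\tau\sigma$ would be an invariant closed ball, on
which $\tau$ would have a fixed point by Brouwer's theorem. Hence
$B_{\sigma u}=1$ whenever $u\in\sigma$.

There is an equivariant map $\varphi\colon X\to\Delta(V)$ sending each
closed cell $\sigma$ into the face $\Delta(V\cap\sigma)$. If $X$ is
simplicial, use barycentric coordinates. In general, send each vertex to
its point mass and induct on dimension. In a regular CW complex, the
boundary of a closed cell $\sigma$ is a union of closed cells of lower
dimension \cite[Chapter~III]{LW}. So $\varphi$ already maps
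$\partial\sigma$ into the convex set $\Delta(V\cap\sigma)$. For one cell
$\sigma$ of each pair $\{\sigma,\tau\sigma\}$, extend over the ball
$\sigma$ by coning, and then extend over $\tau\sigma$ by equivariance.

Every $x\in X$ lies in some facet $\sigma$, and then
$(B\varphi(x))_\sigma=1$. Thus $\varphi$ maps $X$ into the set $R$ of
Theorem~\ref{thm:matrix} with $\rho=1$, and
$\ind X\leq\ind R\leq4\log v\log f$.
\end{proof}

\section*{AI use statement}
The proof and the text of this note were produced by an AI system.

\end{document}
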